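# Model-free small area intervals of oracle length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small area intervals that use shrinkage are short but rely on a hierarchical model. We determine how short intervals can be without any model, when the area sample size $n$ is fixed and the number of areas $D$ grows. We require a fraction $1-\alpha$ of the area means to be covered with probability $1-\delta$, in finite samples, for every population obeying a moment bound. The optimal limiting length is the largest Bayes oracle length among observationally equivalent hierarchical models, and one procedure attains it for all of them. With four units per area, this is the oracle length itself under every complete model, including nested-error, random-slope, Poisson and logistic mixed models. With three units it need not be. Under the Gaussian nested-error model with an arbitrary regression function, effect variance $\tau^2$ and error variance $\sigma^2$, we find two transitions. The excess over the oracle length can be polynomially small in $D$ if and only if $n\ge4$. For such $n$, the parametric rate $D^{-1/2}$ is attainable if $(n-2)\tau^2>\sigma^2$ and unattainable if $(n-2)\tau^2<\sigma^2$. The attaining procedure accepts an arbitrary bounded learner, whose error affects only the length.

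## 1. Introduction

### 1.1 Motivation

Small area estimation offers two kinds of intervals. Intervals around the empirical best linear unbiased predictor (EBLUP) of the nested-error model [3] shrink each area towards a regression. They are short, and their coverage depends on the model. The fully corrected intervals of *small area learning* (SAL), due to Reluga, Salvati, Ranjbar, Tzavidis and van der Laan [16], need no model. However, they give up shrinkage, and their theory requires the area sample size to diverge.

In the application of [16], EBLUP intervals are 38% shorter than SAL intervals with the same learner. Its authors name two costs of this gain: coverage holds only on average over areas, and only if the model is right. They leave the many-area regime open.

We ask whether the second cost is necessary. With a handful of units per area, can intervals be valid for every population and yet be as short as those of a statistician who knows the true model? The targets are never observed, so held-out areas cannot be used to check coverage directly. With fixed $n$ and arbitrary within-area laws, there is also no known likelihood to deconvolve.

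### 1.2 Literature review

Four lines of work are closest to ours.

*Model-based inference.* Parametric bootstrap intervals are highly accurate when the distributional family is known [5, 6]. Hall and Maiti [10] estimate mean squared errors without normality, retaining the additive nested-error structure.

*Robust empirical Bayes inference.* Armstrong, Kolesár and Plagborg-Møller [1] obtain average coverage for arbitrary effects from moment bounds and approximately normal direct estimates. Xie [19] estimates the oracle interval under known Gaussian noise, at logarithmic rates. Ignatiadis and Wager [12] optimise over a confidence set for the prior under a known likelihood, a device that we adapt in Section 4. Unknown unit-specific error laws are allowed in [11], for point estimation.

*Conformal inference.* Bersson and Hoff [4] cover a new unit rather than an area mean. Zhang and Tuoto [20] cover area means with the shrinkage weight fixed at $1/2$. Their coverage is exact under symmetric errors or an exact regression function, but not in general. Like them, we imitate an unobservable error by observable combinations of the data.

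*Rigidity of exchangeable sequences.* Four observations per group determine a finite mixture with linearly independent components [18]. Newman proved the analogue for Gaussian sequences [14] and then for all complete mixtures [15, Theorem 1.9]. Zheng and Zhou [21] showed that two observations suffice in the Gaussian case. These are identification results, and they provide no intervals or rates. Our Lemma 3.1 is Newman's theorem, extended to covariates and higher orders.

### 1.3 Our contribution

First, we find the optimal limiting length of model-free intervals at every hierarchical law, and we construct one procedure that always attains it (Theorem 4.1). Second, we show that with four units per area this procedure matches the Bayes oracle under every complete model, although it knows neither the prior nor the likelihood. The number four cannot be lowered (Corollary 4.2). Third, we construct an observable upper bound on the noncoverage of a shrinkage interval that holds for every within-area law and is tight at Gaussian laws (Proposition 5.1). It turns the partially corrected SAL estimator into a model-free interval of EBLUP length (Theorem 5.2). Fourth, we prove lower bounds that locate both transitions in its rate (Theorem 5.3).

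Section 2 gives the setup and Section 3 treats identification. Sections 4 and 5 contain the main results. Section 6 discusses their scope and Section 7 concludes. All proofs are in the Supplement.

## 2. Statistical setup

### 2.1 Populations and target parameters

Let $\mathcal U$ and $\mathcal Z$ be Polish spaces. Area $d\in\{1,\dots,D\}$ has a known descriptor $u_d\in\mathcal U$ and an unknown law $P_d$ for $X=(Y,Z)\in\mathbb R\times\mathcal Z$. The descriptor may contain contextual covariates and the census distribution $P_d^Z$ of $Z$. Independently across areas, we observe the record
$$O_d=(u_d,X_{d1},\dots,X_{dn}),\qquad X_{dj}\overset{\text{iid}}{\sim}P_d .$$
We write $Pf=\int f\,dP$. The target is $\mu_d=P_dY$. Throughout, $n$ is fixed.

A *hierarchical law* $\Pi$ is a probability measure on pairs $(u,P)$. All spaces of measures carry the weak topology. Under $\Pi$ we draw $(U,P)\sim\Pi$, set $\mu=PY$, and draw a record $O$, whose law we denote by $\mathsf P_\Pi$. The population itself is an arbitrary deterministic list, with empirical law $\Pi_D=D^{-1}\sum_d\delta_{(u_d,P_d)}$.

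**Assumption 1 (Moment bound).** For a known $M$, we have $\Pi_D\in\mathfrak M:=\{\Pi:\int PY^4\,d\Pi\le M\}$.

Inference on means requires some tail condition [2]. Nothing else is assumed about the population for validity. We say that *the areas are drawn from* $\Pi$ if the pairs $(u_d,P_d)$ are i.i.d. from $\Pi$ and $\int PY^4\,d\Pi<M$.

### 2.2 Honest procedures and the oracle length

Fix $\alpha,\delta\in(0,1)$. A procedure maps all records, and possibly independent random numbers, to intervals $I_1,\dots,I_D$. Their average length is denoted by $\bar L$.

**Definition 1 (Honesty).** A procedure is *honest* if, for every $D$ and every population satisfying Assumption 1,
$$\Pr\Big(\frac1D\sum_{d=1}^D\mathbf 1\{\mu_d\notin I_d\}\le\alpha\Big)\ge1-\delta .$$

A *pure rule* is a measurable map from one record to a closed interval. A *rule* is a finite mixture of pure rules, with the component drawn independently in each area. For a rule $I$, put
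$$R(I,\Pi)=\Pr\nolimits_\Pi\{\mu\notin I(O)\},\qquad L(I,\Pi)=E_\Pi|I(O)| .$$
The shortest expected length available to a statistician who knows $\Pi$ is
$$L^{\rm or}(\Pi)=\inf\{L(I,\Pi):R(I,\Pi)\le\alpha\}.$$

## 3. Foundations of model-free borrowing of strength

### 3.1 Observational equivalence and completeness

The data cannot distinguish hierarchical laws that have the same record law. We therefore define
$$\mathcal E(\Pi)=\{\Pi':\mathsf P_{\Pi'}=\mathsf P_\Pi\},\qquad L^*(\Pi)=\sup_{\Pi'\in\mathcal E(\Pi)}L^{\rm or}(\Pi').$$
All members of $\mathcal E(\Pi)$ have the same fourth moment. By Markov's inequality, $L^*\le2(M/\alpha)^{1/4}$ on $\mathfrak M$.

**Definition 2 (Completeness).** The law $\Pi$ is *complete of order $k$* if $f\in L_2(\Pi)$ and $E\{f(U,P)\mid U,X_1,\dots,X_k\}=0$ imply $f=0$. It is *complete* if this holds with $k=1$.

**Lemma 3.1 (Rigidity, after [15]).** If $\Pi$ is complete of order $k$ and $n\ge2k+2$, then $\mathcal E(\Pi)=\{\Pi\}$.

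### 3.2 Worked examples

Suppose that $P$ is determined by $U$ and a latent effect $v$, and that the law of $Z$ under $P$ depends only on $U$. The regression function $m=m(U,Z)$ and the joint law of $(U,v)$ are arbitrary, except as stated.

**Proposition 3.2.** The models in (i)–(iv) are complete, and the model in (v) is complete of order two.

1. *(i) Nested errors:* $Y=m+v+e$, where, given $(U,Z)$, the error $e$ is independent of $v$ and its characteristic function vanishes on no interval.
2. *(ii) Random slopes:* $Y=m+v_0+v_1^\top Z'+e$, where $Z'$ is a vector function of $Z$ and $e$ is independent of $(U,Z,v)$. Given $U$, the support of $Z'$ has nonempty interior and $\|v\|$ has a finite exponential moment.
3. *(iii) Counts:* $Y$ is Poisson with mean $e^{m+v}$.
4. *(iv) Binary outcomes:* $Y$ is Bernoulli with log-odds $m+v$, and $m$ has no atoms given $U$.
5. *(v) Area-specific variances:* $Y$ is normal with mean $m+v_1$ and variance $v_2$.

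## 4. Certified learners for arbitrary populations

Fix a countable base of the record space. Let $f_1,f_2,\dots$ enumerate the functions $\min\{1,j\operatorname{dist}(\cdot,G^c)\}$, where $j\in\mathbb N$ and $G$ is a finite union of base sets. These functions determine weak convergence, and their rational span $\mathcal A$ is dense in $L_1$ of every probability measure.

A *basic rule* has the form $I=[a,a\vee a']$ with $a,a'\in\mathcal A$. For such a rule put
$$R^\circ(I,\Pi)=\Pr\nolimits_\Pi\{\mu\notin(a(O),a'(O))\}\ \ge R(I,\Pi),$$
and extend $R^\circ$ linearly to mixtures. Let $I^{(1)},I^{(2)},\dots$ enumerate the finite mixtures of basic rules with rational weights.

**Definition 3 (Universal certified learner).** Put $t_k=\{\log(6k^2/\delta)/(2D)\}^{1/2}$ and
$$\mathcal K_D=\Big\{\Pi'\in\mathfrak M:\ \Big|\mathsf P_{\Pi'}f_k-\frac1D\sum_df_k(O_d)\Big|\le t_k\ \text{ for all }k\Big\}.$$
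Call $I^{(k)}$ *certified* if $t_k\le\alpha$ and $R^\circ(I^{(k)},\Pi')\le\alpha-t_k$ for all $\Pi'\in\mathcal K_D$. Apply each of the finitely many certified rules to all areas, and report the intervals with the smallest average length. If no rule is certified, report $\mathbb R$.

The certification events are universally measurable, which suffices for all statements below.

**Theorem 4.1 (Optimal honest length).** Let $n\ge1$ and $\varepsilon>0$.

1. *(i)* The learner of Definition 3 is honest.
2. *(ii)* For any sequence of populations with $\Pi_D\in\mathfrak M$ and $\Pi_D\to\Pi$, it satisfies $\Pr\{\bar L\le L^*(\Pi)+\varepsilon\}\to1$. In particular, this holds when the areas are drawn from $\Pi$.
3. *(iii)* If the areas are drawn from $\Pi$, every honest procedure satisfies $\liminf_D\Pr\{\bar L\ge L^*(\Pi)-\varepsilon\}\ge1-\delta$.

The limiting cost of dispensing with the model is therefore exactly $L^*(\Pi)-L^{\rm or}(\Pi)$.

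**Corollary 4.2 (Four units per area).**

1. *(i)* If $n\ge4$, the learner of Definition 3 attains $L^{\rm or}(\Pi)$, in the sense of Theorem 4.1(ii), at every complete $\Pi$. If $n\ge2k+2$, it does so at every $\Pi$ that is complete of order $k$.
2. *(ii)* If $n\le3$, there is a complete nested-error model with logistic errors for which $L^*(\Pi)>L^{\rm or}(\Pi)=0$.

Completeness enters only through the length. If it fails, the intervals remain valid and remain asymptotically as short as honesty allows.

## 5. Certified learners under the nested-error model

We now study rates under the standard unit-level model. In this section $u_d$ includes $P_d^Z$.

**Assumption 2 (Gaussian nested-error model).** The areas are drawn from the law under which $Y=m(U,Z)+v+e$, where $|m|\le B$, $v\sim N(0,\tau^2)$ and $e\sim N(0,\sigma^2)$, with $\sigma,\tau>0$. The area effect $v$ and the unit errors are mutually independent and independent of $U$ and the covariates.

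This assumption is used only to evaluate lengths. The posterior of $\mu$ is normal, and the shrinkage weight and oracle length are
$$\gamma=\frac{n\tau^2}{n\tau^2+\sigma^2},\qquad L_0=2z_{1-\alpha/2}\,\sigma\sqrt{\gamma/n}.$$

### 5.1 A coverage certificate

In this subsection $\gamma\in(0,1)$ is arbitrary. Let $Q$ be a law on $\mathbb R$ with mean $\mu$ and characteristic function $\varphi$, and let
$$R_c(Q)=Q^{\otimes n}(|\mu-\gamma\bar Y|>c).$$
We measure the departure of $Q$ from $N(\mu,1)$ through
$$S(s)=\varphi'(s)+(s-i\mu)\varphi(s),\qquad \Omega(t)=\int_0^t|S(s)|^2\,ds .$$
The function $S$ comes from the Stein–Tikhomirov method [17], and $\Omega$ is a kernel Stein discrepancy [13] with unknown centre. Since $S$ is quadratic in $Q$, four observations estimate $|S|^2$ without bias.

Put
$$\kappa=\frac1{2n}\Big(2\gamma-1-\frac1{n-1}\Big)\ \text{ if }\gamma>\tfrac12,\qquad \kappa=-1\ \text{ otherwise}.$$
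For $D\ge2$ and a frequency cutoff $T\in[1,D]$, define
$$\Gamma=1+\int_0^T(1+t)^5e^{-\kappa t^2}dt,\qquad \rho=\frac1D+e^{-\gamma^2T^2/n^2},$$
$$V_0(Q)=\int_0^\infty\Omega(t)e^{-t^2}dt+\int_0^T\Omega(t)(1+t^2)e^{-\kappa t^2}dt,\qquad V_1(Q)=\int_1^D\big(|\varphi(s)|^2-e^{-s^2}\big)^2\frac{ds}s .$$
Both $V_0$ and $V_1$ vanish at every $N(\mu,1)$.

**Proposition 5.1 (Coverage certificate).** Let $n\ge4$ and $0<c\le z_{1-\alpha/2}+1$. The function $h_c:\mathbb R^n\to\mathbb R$ defined in (S.6) satisfies, for every $Q$ with a finite fourth moment,
$$R_c(Q)+V_1(Q)\ \le\ Q^{\otimes n}h_c\ \le\ R_c(Q)+C_*\{V_0(Q)+V_1(Q)+\rho\},\tag{1}$$
$$Q^{\otimes n}(1+|h_c|)^2\le C_*\{\Gamma^2(1+QY^4)+V_1(Q)\log D\}.\tag{2}$$
The constant $C_*$ depends only on $(n,\alpha,\gamma)$ and is locally bounded in $\gamma$.

For the weight of Assumption 2, $\kappa>0$ is equivalent to $(n-2)\tau^2>\sigma^2$. This is exactly the case in which $\Gamma$ stays bounded as $T$ grows.

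### 5.2 The certified small area learner

A *pilot* is a triple $(\hat g,\hat\sigma,\hat\tau)$, independent of the $D$ areas, with $|\hat g|\le B$ and $\hat\sigma,\hat\tau>0$. It may come from any algorithm. Set $\hat\gamma=n\hat\tau^2/(n\hat\tau^2+\hat\sigma^2)$ and evaluate all quantities of Section 5.1 at $\hat\gamma$. Choose $T\in[1,D]$ to minimise $\Gamma^2D^{-1/2}+\rho$.

**Definition 4 (Certified small area learner).** Let $\tilde Y_{dj}=\{Y_{dj}-\hat g(u_d,Z_{dj})\}/\hat\sigma$ and
$$\hat\mu_d=P_d^Z\hat g(u_d,\cdot)+\frac{\hat\gamma\hat\sigma}n\sum_{j=1}^n\tilde Y_{dj}.$$
Put $c_0=z_{1-\alpha/2}\sqrt{\hat\gamma/n}$ and $M'=1+8(M+B^4)/\hat\sigma^4$. For integers $j$ with $2\le2^j\le\sqrt D$, put $c_j=c_0+2^jD^{-1/2}$ and $x_j=2^jC_*/(\delta D)$. Report $\hat\mu_d\pm\hat\sigma c_j$ for the smallest $j$ such that
$$\frac1D\sum_{d=1}^Dh_{c_j}(\tilde Y_{d1},\dots,\tilde Y_{dn})+\Gamma\sqrt{x_jM'}+x_j\log D\le\alpha .\tag{3}$$
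If there is no such $j$, report $\mathbb R$.

The centre $\hat\mu_d$ is the SAL estimator of [16] with correction weight $\hat\gamma$.

**Theorem 5.2 (Honest intervals of EBLUP length).** Let $n\ge4$. The learner of Definition 4 is honest for every pilot.

Suppose further that Assumption 2 holds, that $r_D^2:=E\{(\hat g-m)^2(U,Z)\mid\hat g\}=o_p(1)$, and that $|\hat\sigma^2-\sigma^2|+|\hat\tau^2-\tau^2|=O_p(D^{-1/2}+r_D^2)$. Then:

1. *(i)* If $(n-2)\tau^2>\sigma^2$, then $\bar L=L_0+O_p(D^{-1/2}+r_D^2)$.
2. *(ii)* If $r_D^2=O_p(D^{-1/2})$, then for all $\sigma,\tau>0$ there is $a>0$ with $\bar L=L_0+O_p(D^{-a})$. If also $(n-2)\tau^2=\sigma^2$, the remainder is $O_p(D^{-1/2}\log^{12}D)$.

In part (i), a learner with root mean squared error of order $D^{-1/4}$ already gives the parametric rate.

### 5.3 Lower bounds

The next theorem applies even to procedures designed with knowledge of $m$, $\sigma$ and $\tau$.

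**Theorem 5.3 (Both transitions are sharp).** Under Assumption 2, every honest procedure satisfies the following.

1. *(i)* If $n\le3$, there is $C<\infty$ such that $\liminf_D\Pr(\bar L\ge L_0+e^{-C\sqrt{\log D}})\ge1-\delta$.
2. *(ii)* If $(n-2)\tau^2<\sigma^2$, then $\liminf_D\Pr(\bar L\ge L_0+CD^{-1/2})\ge1-\delta$ for every $C<\infty$.
3. *(iii)* In all cases, $\liminf_D\Pr(\bar L\ge L_0+D^{-1/2})>0$.

For a pilot as in Theorem 5.2(ii), the two theorems give the following classification.

| Regime | Smallest honest excess $\bar L-L_0$ |
|---|---|
| $n\le3$ | larger than every negative power of $D$ |
| $n\ge4$, $(n-2)\tau^2<\sigma^2$ | polynomially small, but not $O_p(D^{-1/2})$ |
| $n\ge4$, $(n-2)\tau^2=\sigma^2$ | $D^{-1/2}$ up to logarithms |
| $n\ge4$, $(n-2)\tau^2>\sigma^2$ | exactly of order $D^{-1/2}$ |

Without covariates, [21] gives $\mathcal E(\Pi)=\{\Pi\}$ in this model already for $n\ge2$, so Theorem 4.1 attains $L_0$ in the limit. Identification thus needs two units, while a polynomial rate needs four.

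## 6. Discussion

*On the meaning of coverage.* Honesty concerns the realised fraction of areas covered. It gives no guarantee for one named area, which the intervals of [16] do provide when that area's sample is large.

*On cross-fitting.* No external pilot is needed. Split the areas into three equal folds. Train $\hat g$ on one fold, estimate the variance components from residual second moments on another, certify the third, and rotate. Using $\delta/3$ and $3M$ in each fold preserves honesty. Under Assumption 2, the moment estimators have bias $O(r_D^2)$ and standard deviation $O(D^{-1/2})$, as Theorem 5.2 requires. One may also run Definitions 3 and 4 at level $\delta/2$ each and report the shorter family. This gives one honest procedure with both optimality properties.

*On finite populations.* Let $P_d$ be the empirical law of the $N_d$ units of area $d$, sampled by simple random sampling without replacement. An exact i.i.d. sample can be built from the randomly ordered observed one. When $k$ distinct units have been used, repeat one of them uniformly with probability $k/N_d$, and otherwise take the next sampled unit. Honesty then becomes a design-based guarantee for the finite-population means.

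*On other targets.* In Sections 3 and 4, $Z$ may hold any variables observed on sampled units. Taking $Y$ to be a poverty indicator and placing income in $Z$ covers poverty rates, and completeness is inherited from the income model.

## 7. Conclusions and outlook

With four units per area and many areas, the usual hierarchical models need not be trusted in order to obtain their interval lengths. Under the Gaussian nested-error model, the cost of model-free validity is of parametric order once $(n-2)\tau^2>\sigma^2$.

Several questions remain. We have not determined the optimal exponent below that threshold. The universal learner establishes what is attainable, but it is not an efficient algorithm. The constants in the certificate have not been optimised, and we make no claim about its performance for a few dozen areas. Unequal-probability designs are not treated.

# Supplement: proofs of theoretical results

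## S.1 Proofs for Section 3

**Proof of Lemma 3.1.** The argument is in the spirit of flat extensions in the moment problem [7]. Let $\mathcal F_j$ be the space of functions $(u,P)\mapsto P^{\otimes j}a(u,\cdot)$, with $a$ bounded and measurable. These spaces increase with $j$, and $\mathcal F_i\mathcal F_j\subset\mathcal F_{i+j}$. Completeness of order $k$ says that $\mathcal F_k$ is dense in $L_2(\Pi)$. Any $\Pi'\in\mathcal E(\Pi)$ agrees with $\Pi$ on $\mathcal F_{2k+2}$.

Let $\mathcal H$ be the closure of $\mathcal F_k$ in $L_2(\Pi+\Pi')$. If $f\in\mathcal F_{k+1}$ and $g\in\mathcal F_k$, then $(f-g)^2\in\mathcal F_{2k+2}$, so $f-g$ has the same norm under $\Pi$ and $\Pi'$. Hence $\mathcal F_{k+1}\subset\mathcal H$. Multiplication by a member of $\mathcal F_1$ is a bounded operator that maps $\mathcal F_k$ into $\mathcal F_{k+1}$, so it maps $\mathcal H$ into itself.

It follows that $\mathcal H$ contains all finite products of members of $\mathcal F_1$. The two laws agree on $\mathcal H$, and these products form a multiplicative class generating the Borel $\sigma$-field. Thus $\Pi'=\Pi$. ∎

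**Proof of Proposition 3.2.** Suppose the conditional expectation in Definition 2 vanishes. Regard $f$ as a function of $(U,v)$, fix $U=u$, and let $\nu$ be the conditional law of $v$ multiplied by $f$. For almost every value of the covariates, the outcome kernel integrates to zero against $\nu$. We show that $\nu=0$. Write $\hat\nu$ for its Fourier transform.

In (i), $\hat\nu$ vanishes on a dense set, hence everywhere.

In (ii), $\hat\nu(t,tz')=0$ for small $t$ and all $z'$ in the support of $Z'$, so $\hat\nu$ vanishes on an open set. By the Cauchy–Schwarz inequality, $\nu$ has an exponential moment. Hence $\hat\nu$ is real analytic and vanishes everywhere.

In (iii), $s\mapsto\int\exp(-se^v)\,d\nu$ is analytic on $(0,\infty)$ and vanishes to all orders at $s=e^m$. Uniqueness of Laplace transforms gives $\nu=0$.

In (iv), the real analytic function $x\mapsto\int(1+e^{-x-v})^{-1}d\nu$ has uncountably many zeros and so vanishes. Its derivative is a convolution with the logistic density, whose Fourier transform has no zeros.

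In (v), $\int\exp\{i(s_1+s_2)v_1-(s_1^2+s_2^2)v_2/2\}\,d\nu=0$ for all $s_1,s_2$. For fixed $s_1+s_2$, this is a Laplace transform in $v_2$ vanishing on a half-line. Uniqueness of Laplace and Fourier transforms gives $\nu=0$. ∎

## S.2 Proofs for Section 4

We need a compactness lemma for the upper bound and a Bayes bound for the lower one.

**Lemma S.1 (Compactness).** Let $\Pi_j\in\mathfrak M$.

(a) If $\mathsf P_{\Pi_j}\to\mathsf P_\Pi$, then a subsequence of $\Pi_j$ converges to a member of $\mathcal E(\Pi)$.

(b) If $\Pi_j\to\Pi'$, then $\Pi'\in\mathfrak M$ and $\limsup_jR^\circ(I,\Pi_j)\le R^\circ(I,\Pi')$ for every mixture $I$ of basic rules.

**Proof.** (a) The laws of $U$ and of $X_1$ are tight. Choose compact sets $K_i$ with $\Pr_{\Pi_j}(X_1\notin K_i)\le\varepsilon4^{-i}$ for all $j$. By Markov's inequality, with $\Pi_j$-probability at least $1-\varepsilon$ we have $P(K_i^c)\le2^{-i}$ for all $i\ge1$. Such $P$ form a compact set by Prokhorov's theorem, so $(\Pi_j)$ is tight. Since $\Pi\mapsto\mathsf P_\Pi$ is continuous, every limit point lies in $\mathcal E(\Pi)$.

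(b) The fourth moment is lower semicontinuous, so $\Pi'\in\mathfrak M$. Let $\mu_K$ be the $P$-mean of $Y$ clipped to $[-K,K]$. It is continuous in $P$, and $E|\mu-\mu_K|\le M/K^3$ uniformly on $\mathfrak M$. Hence the law of $(\mu,O)$ converges weakly. The event defining $R^\circ$ is closed, and the portmanteau theorem applies. ∎

For $\lambda>0$, define
$$b_\lambda(o)=\inf_J\{|J|+\lambda\Pr\nolimits_\Pi(\mu\notin J\mid O=o)\}\in[0,\lambda],\qquad \Psi_\lambda(\Pi)=E_\Pi b_\lambda(O)-\lambda\alpha,$$
where $J$ ranges over closed intervals. Rational endpoints suffice, so measurable near-minimisers exist and
$$\Psi_\lambda(\Pi)=\inf_I\{L(I,\Pi)+\lambda R(I,\Pi)\}-\lambda\alpha.$$
The attainable pairs $(R,L)$ form a convex set, and a long fixed interval has $R<\alpha$. Lagrange duality therefore gives $L^{\rm or}=\sup_{\lambda>0}\Psi_\lambda$.

**Lemma S.2 (Bayes bound).** If the pairs $(u_d,P_d)$ are i.i.d. from $\Pi$, then every honest procedure satisfies, for all $\lambda,K>0$,
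$$\Pr\{\bar L\ge\Psi_\lambda(\Pi)-2\lambda KD^{-1/2}\}\ge1-\delta-\frac1{2K^2}-\Pr(\Pi_D\notin\mathfrak M).$$

**Proof.** Given all records and random numbers, the $\mu_d$ are independent, and the law of $\mu_d$ depends only on $O_d$. Let $p_d$ be the conditional probability that $\mu_d\notin I_d$. Then $|I_d|\ge b_\lambda(O_d)-\lambda p_d$.

By Chebyshev's inequality, the average of the $p_d$ exceeds the realised noncoverage fraction by more than $KD^{-1/2}$ with probability at most $1/(4K^2)$. The average of the $b_\lambda(O_d)$ falls more than $\lambda KD^{-1/2}$ below its mean with at most the same probability. Combining these bounds with honesty gives the claim. ∎

**Proof of Theorem 4.1.**

*Honesty.* The average of $f_k(O_d)$ has mean $\mathsf P_{\Pi_D}f_k$. The realised noncoverage fraction of $I^{(k)}$ has mean at most $R^\circ(I^{(k)},\Pi_D)$. Apply Hoeffding's inequality with deviation $t_k$ to both tails of the first average and the upper tail of the second. The total failure probability is at most $\sum_k3\delta/(6k^2)<\delta$. Outside this event, $\Pi_D\in\mathcal K_D$, and every certified rule has realised noncoverage at most $\alpha$.

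*Approximation at one law.* Fix $\Pi'\in\mathcal E(\Pi)$. Take a rule with $R(\cdot,\Pi')\le\alpha$ and length below $L^*(\Pi)+\varepsilon$. Mixing in a long fixed interval with small weight makes both inequalities strict.

Now treat each pure component $[l,l']$. Clip its endpoints to $[-K,K]$. This does not increase the length, and it adds at most $M/K^4$ to the noncoverage. For small $\vartheta>0$, approximate $l-\vartheta$ and $l'+\vartheta$ in $L_1(\mathsf P_\Pi)$ by $a,a'\in\mathcal A$. Then $[l,l']\subset(a,a')$ outside an event of arbitrarily small probability. We obtain a member of
$$\mathcal R=\{\text{finite mixtures }I\text{ of basic rules}:L(I,\Pi)<L^*(\Pi)+\varepsilon\}$$
with $R^\circ(I,\Pi')<\alpha$. Here we used that $L(I,\cdot)$ is constant on $\mathcal E(\Pi)$.

*One rule for all equivalent laws.* By Lemma S.1, the convex set $\mathcal E(\Pi)$ is compact and $R^\circ(I,\cdot)$ is upper semicontinuous on it. The set $\mathcal R$ is closed under mixing, and $R^\circ$ is affine in each argument. Under these conditions Fan's minimax theorem [8] states that
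$$\inf_{I\in\mathcal R}\ \max_{\Pi'\in\mathcal E(\Pi)}R^\circ(I,\Pi')=\max_{\Pi'\in\mathcal E(\Pi)}\ \inf_{I\in\mathcal R}R^\circ(I,\Pi').$$
The maximum on the right is attained, so it is below $\alpha$ by the preceding step. After perturbing the weights to be rational, we find a fixed $k$ with $I^{(k)}\in\mathcal R$ and $\alpha':=\max_{\mathcal E(\Pi)}R^\circ(I^{(k)},\cdot)<\alpha$.

*Certification.* For each $j$, the average of $f_j(O_d)$ tends to $\mathsf P_\Pi f_j$ in probability. Every subsequence has a further subsequence along which this holds almost surely for all $j$. Along it, any choice of $\Pi'_D\in\mathcal K_D$ satisfies $\mathsf P_{\Pi'_D}\to\mathsf P_\Pi$. Lemma S.1 then gives $\limsup R^\circ(I^{(k)},\Pi_D')\le\alpha'$.

Since $t_k\to0$, the rule $I^{(k)}$ is certified with probability tending to one. Its components have bounded continuous lengths, so its average length tends to $L(I^{(k)},\Pi)$ in probability. This proves (ii). If the areas are drawn from $\Pi$, then almost surely $\Pi_D\to\Pi$ and $\Pi_D\in\mathfrak M$ eventually, so (ii) applies conditionally on the population.

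*Lower bound.* Choose $\Pi'\in\mathcal E(\Pi)$ and $\lambda$ with $\Psi_\lambda(\Pi')>L^*(\Pi)-\varepsilon$. The law of $\bar L$ is the same under $\Pi$ and $\Pi'$. Lemma S.2 for $\Pi'$, with $K=\log D$, proves (iii). ∎

**Proof of Corollary 4.2.** Part (i) follows from Lemma 3.1 and Theorem 4.1.

For (ii) we use moment matching, as in [18] and [15, Remark 1.11]. Let $Q_0$ and $Q_1$ be standard logistic laws centred at $0$ and $1$, and let $\Pi=(1-\alpha)\delta_{Q_0}+\alpha\delta_{Q_1}$. Rescaling $Y$ if necessary makes the fourth moment smaller than $M$. This law is complete by Proposition 3.2(i), and the rule $\{0\}$ shows that $L^{\rm or}(\Pi)=0$.

The likelihood ratio of $Q_1$ to $Q_0$ lies in $[1/e,e]$. Hence $Q_t=(1-t)Q_0+tQ_1$ is a probability law with mean $t$ for all $t\in[-1/2,3/2]$. No nonzero polynomial of degree at most three is nonnegative on this interval and vanishes at both $0$ and $1$. The first three moments of the Bernoulli$(\alpha)$ law therefore lie in the interior of the moment space of the interval. Moment vectors of laws with bounded densities form a dense convex subset of that space, which must contain its interior. So some law with a bounded density has the same three moments.

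Draw $t$ from this law and let $\Pi'$ be the law of $Q_t$. Since $Q_t^{\otimes n}$ is a polynomial in $t$ of degree at most three, $\Pi'\in\mathcal E(\Pi)$. The density of $(t,O)$ with respect to the product of Lebesgue measure and $\mathsf P_\Pi$ is bounded by some $C$. Every rule thus has $1-R(I,\Pi')\le CL(I,\Pi')$, and $L^*(\Pi)\ge(1-\alpha)/C>0$. ∎

## S.3 Proofs of the upper bounds in Section 5

**Proof of Proposition 5.1.** We linearise the coverage around $N(\mu,1)$, reproduce the linear term by observable products, and bound all remainders by $V_0$ and $V_1$. Constants $C$ depend only on $(n,\alpha,\gamma)$ and are locally bounded in $\gamma$. Write
$$\beta=1-\gamma,\quad b=\gamma/n,\quad \varphi_0(s)=e^{-s^2/2},\quad \psi(s)=e^{-is\mu}\varphi(s),\quad \Delta=\psi-\varphi_0,\quad \eta=\Delta/\varphi_0 .$$

*The Stein bound.* We have $\eta(0)=\eta'(0)=0$ and $\varphi_0(s)\eta'(s)=e^{-is\mu}S(s)$. Since $\varphi_0$ decreases in $|s|$ and $|S|$ is even, $|\Delta(s)|\le\int_0^{|s|}|S|$. Hence
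$$|\Delta(s)|^2\le|s|\,\Omega(|s|).\tag{S.1}$$

*Linearisation of the coverage.* Write $\mu-\gamma\bar Y=\beta\mu-b\sum_j(Y_j-\mu)$. The centred part has characteristic function $\psi(-bt)^n$, whose expansion to first order in $\Delta$ is
$$\chi(t)=\varphi_0(bt)^n\{1+n\eta(-bt)\}.$$
This is the Fourier transform of a finite signed measure of mass one. As $|\chi(t)|\le C\varphi_0(bt)^{n-1}$, that measure has a density bounded by $C$. Because $n\ge4$ and $|\Delta|\le2$, the binomial expansion gives
$$|\psi^n-\varphi_0^n(1+n\eta)|\le C(\varphi_0^2|\Delta|^2+|\Delta|^4).$$
If $|s|\le1$ or $|\Delta|\le3\varphi_0$, then $|\Delta|^4\le C\varphi_0^2|\Delta|^2$. Otherwise $|\varphi|-\varphi_0\ge|\Delta|/3$ and $|\varphi|+\varphi_0\ge|\Delta|$, so $|\Delta|^4\le9(|\varphi|^2-\varphi_0^2)^2$. With (S.1) we obtain
$$\int_{|t|\le D/b}|\psi(-bt)^n-\chi(t)|\frac{dt}{|t|}\le C(V_0+V_1).$$

We use Esseen's inequality [9, Section XVI.3]. Let $F$ be a distribution function and $G$ a function of bounded variation with the same limits at $\pm\infty$ and $|G'|\le m_0$. If their Fourier–Stieltjes transforms are $\hat F$ and $\hat G$, then for every $N>0$,
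$$\sup|F-G|\le\frac1\pi\int_{-N}^N|\hat F-\hat G|\frac{dt}{|t|}+\frac{24m_0}{\pi N}.$$
Apply this with $N=D/b$, invert $\chi$, and discard $|t|>T$ at a cost of $Ce^{-b^2T^2}$. The result is
$$\Big|1-R_c(Q)-\frac1\pi\int_{-T}^T\frac{\sin ct}t\,e^{i\beta t\mu}\chi(t)\,dt\Big|\le C(V_0+V_1+\rho).\tag{S.2}$$

*Observable products.* For $u\in\mathbb R^n$, put
$$F(u)=\prod_{j=1}^n\frac{\varphi(u_j)}{\varphi_0(u_j)}=E\,e^{iu\cdot Y+|u|^2/2},\qquad \partial=\frac{\partial}{\partial u_1}-\frac{\partial}{\partial u_2}.$$
Then $\partial F(u)=E[\{i(Y_1-Y_2)+u_1-u_2\}e^{iu\cdot Y+|u|^2/2}]$. On the hyperplane $\sum_ju_j=\beta t$, to which $\partial$ is tangent, we have $F(u)=e^{i\beta t\mu}\prod_j\{1+\eta(u_j)\}$. Put $\Delta_u=\max_j|\Delta(u_j)|$. Expanding the product gives
$$\begin{aligned}\Big|F(u)-e^{i\beta t\mu}\Big\{1+\sum_j\eta(u_j)\Big\}\Big|&\le Ce^{|u|^2/2}\Delta_u^2,\\ \big|\partial F(u)-e^{i\beta t\mu}\{\eta'(u_1)-\eta'(u_2)\}\big|&\le Ce^{|u|^2/2}\{|S(u_1)|^2+|S(u_2)|^2+\Delta_u^2\}.\end{aligned}\tag{S.3}$$
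For the second line, note that $\eta'(u_1)[\prod_{j\ne1}\{1+\eta(u_j)\}-1]$ has modulus at most $(n-1)e^{|u|^2/2}|S(u_1)|\Delta_u$, and likewise for $u_2$.

*Choice of frequencies.* For $w\in[-b,\beta/n]$, put $w^*=(\beta-w)/(n-1)$, $w'=(\beta-w^*)/(n-2)$ and
$$p(w)=(w,w^*,\dots,w^*),\qquad q(w)=(w^*,0,w',\dots,w').$$
The coordinates of both vectors lie in $[-1,1]$ and sum to $\beta$. All coordinates of $p(\beta/n)$ equal $\beta/n$. Since $b+\beta/n=1/n$, we have $y:=nw^*-\beta\in[0,1/(n-1)]$ and
$$|p(w)|^2\le\frac{\beta^2}n+\frac1{n(n-1)},\qquad |q(w)|^2=\frac{\beta^2}n+\frac1{n^2}\Big\{y^2+\beta^2+\frac{(\beta-y)^2}{n-2}\Big\}.$$
If $\gamma>1/2$, the expression in braces is at most $1/9+1/4+1/8<1$. The bound for $p$ then holds for $q$ as well, and it equals $nb^2-2\kappa$. If $\gamma\le1/2$, both squared norms are at most $2$. In either case,
$$\varphi_0(bt)^ne^{|u|^2/2}\le e^{-\kappa t^2}\qquad\text{for }u=tp(w)\text{ and }u=tq(w).\tag{S.4}$$

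*Reproducing the linear term.* Define
$$A(t)=\varphi_0(bt)^n\Big[F\{tp(\beta/n)\}-nt\int_{-b}^{\beta/n}\big(\partial F\{tp(w)\}+\partial F\{tq(w)\}\big)\,dw\Big].$$
Replace $F$ and $\partial F$ by their approximations in (S.3). The terms $\eta'(tw^*)$ cancel and $\eta'(0)=0$, so the square bracket becomes
$$e^{i\beta t\mu}\Big\{1+n\eta(\beta t/n)-nt\int_{-b}^{\beta/n}\eta'(tw)\,dw\Big\}=e^{i\beta t\mu}\{1+n\eta(-bt)\}.$$
By (S.1), $\Delta_u^2\le|t|\Omega(|t|)$ at all the points used. A change of variables gives
$$|t|\int_{-b}^{\beta/n}\{|S(tw)|^2+|S(tw^*)|^2\}\,dw\le C\Omega(|t|).$$
Since $S(0)=0$, (S.3) and (S.4) yield
$$|A(t)-e^{i\beta t\mu}\chi(t)|\le C(1+t^2)e^{-\kappa t^2}\Omega(|t|).$$

Let $\hat A(t)$ be $A(t)$ with the expectation signs removed from $F$ and $\partial F$, and set
$$a_c=1-\frac1\pi\operatorname{Re}\int_{-T}^T\frac{\sin ct}t\,\hat A(t)\,dt .$$
Using $|\sin ct|\le c|t|$ and (S.2), we find a constant $C_1$ such that
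$$|Q^{\otimes n}a_c-R_c(Q)|\le C_1(V_0+V_1+\rho).\tag{S.5}$$

*Unbiased estimates of the remainders.* Put $G_1=Y_1-Y_2$ and $G_2=Y_3-Y_4$. Since $S(s)=E\{(s+iG_1)e^{isY_1}\}$, the statistic
$$\operatorname{Re}\{(s+iG_1)(s-iG_2)e^{is(Y_1-Y_3)}\}$$
has mean $|S(s)|^2$. Substituting it for $|S(s)|^2$ in the definition of $V_0$ gives a statistic $k_0$ with mean $V_0$. Similarly,
$$k_1=\int_1^D\big\{\cos s(G_1+G_2)-2e^{-s^2}\cos sG_1+e^{-2s^2}\big\}\frac{ds}s$$
has mean $V_1$. Define
$$h_c=a_c+C_1(k_0+k_1+\rho)+k_1.\tag{S.6}$$
Then (1) follows from (S.5).

*Second moments.* By (S.4) and the definition of $\Gamma$,
$$|a_c|+|k_0|\le C\Gamma(1+|G_1|)(1+|G_2|).$$
The right-hand side has second moment at most $C\Gamma^2(1+QY^4)$. The last two terms of $k_1$ contribute a bounded amount. For the first,
$$E\Big|\int_1^De^{is(G_1+G_2)}\frac{ds}s\Big|^2=\int_1^D\!\!\int_1^D|\varphi(s-s')|^4\frac{ds\,ds'}{ss'}\le2\int_0^D|\varphi(s)|^4\frac{\log(1+s)}s\,ds .$$
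As $|\varphi|^4\le2(|\varphi|^2-\varphi_0^2)^2+2\varphi_0^4$, this is at most $C(1+V_1\log D)$. This proves (2). ∎

**Proof of Theorem 5.2.** Condition on the pilot, and let $Q_d$ be the law of $\tilde Y_{d1}$ under $P_d$. The interval $\hat\mu_d\pm\hat\sigma c$ misses $\mu_d$ with probability $R_c(Q_d)$.

*Honesty.* Fix a population satisfying Assumption 1. The average of $1+Q_dY^4$ is at most $M'$. Let $\bar V$ be the average of $V_1(Q_d)$, let $N_j$ be the realised noncoverage fraction at $c_j$, and let $\bar h_j$ be the average in (3).

By Proposition 5.1, $N_j-\bar h_j$ has mean at most $-\bar V$ and variance at most $C_*(\Gamma^2M'+\bar V\log D)/D$. By Chebyshev's inequality, with probability at least $1-\delta2^{-j}$,
$$N_j-\bar h_j\le-\bar V+\Gamma\sqrt{x_jM'}+\sqrt{x_j\bar V\log D}\le\Gamma\sqrt{x_jM'}+x_j\log D .$$
By a union bound, with probability at least $1-\delta$ every $j$ satisfying (3) has $N_j\le\alpha$.

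*Noncoverage under the model.* Now impose Assumption 2 and put
$$\varepsilon_D=D^{-1/2}+r_D^2+|\hat\sigma^2-\sigma^2|+|\hat\tau^2-\tau^2|.$$
We work on the event that $\varepsilon_D$ is small, on which all constants below are uniform. With $\zeta=m-\hat g$ and bars denoting area sample means,
$$\mu_d-\hat\mu_d=\underbrace{(1-\hat\gamma)v_d-\hat\gamma\bar e_d}_{T_1}+\underbrace{P_d^Z\zeta-\hat\gamma\bar\zeta_d}_{T_2}.$$
The term $T_1$ is centred normal with variance $\gamma\sigma^2/n+O(\varepsilon_D)$. It is independent of $T_2$, and $ET_2^2\le4r_D^2$. The function $x\mapsto\Pr(|T_1+x|>\hat\sigma c)$ is even and has a bounded second derivative. Also $\hat\sigma c_0=L_0/2+O(\varepsilon_D)$. Hence, for some $c'>0$ and all $c\in[c_0,c_0+1]$,
$$ER_c(Q_d)\le\alpha-c'(c-c_0)+C\varepsilon_D .$$

*Remainders under the model.* Let $\theta=\sigma^2/\hat\sigma^2$, and let $\nu_d$ be the variance of $\zeta/\hat\sigma$ under $P_d^Z$. The centred characteristic function of $Q_d$ is $e^{-\theta s^2/2}\psi_d(s)$, where $|\psi_d'(s)|\le|s|\nu_d$ and $1-|\psi_d(s)|^2\le s^2\nu_d$. For $\theta\ge1/2$ this gives
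$$|S(s)|\le|s|(|1-\theta|+\nu_d),\qquad \big||\varphi(s)|^2-e^{-s^2}\big|\le s^2e^{-s^2/2}(|1-\theta|+\nu_d).$$
Since $\nu_d$ is bounded and $E\nu_d\le Cr_D^2$, we obtain $EV_0(Q_d)\le C\Gamma\varepsilon_D$ and $EV_1(Q_d)\le C\varepsilon_D$. Proposition 5.1 and $D^{-1}\log D\le\varepsilon_D$ now give
$$E\bar h_j\le\alpha-c'2^jD^{-1/2}+C(\Gamma\varepsilon_D+\rho),\qquad \operatorname{Var}(\bar h_j)\le C\Gamma^2\varepsilon_D^2 .$$

*Conclusion.* Put $\omega_D=\Gamma^2\varepsilon_D+\rho$, and suppose that $\omega_D=o_p(1)$. For a large constant $K$, take the smallest $j$ with $2^jD^{-1/2}\ge K\omega_D$. It lies in the allowed range with probability tending to one. Since $2^j\ge K\Gamma^2$, the last two terms on the left of (3) total at most
$$C(K^{-1/2}+D^{-1/2}\log D)\,2^jD^{-1/2}.$$
For large $K$ and $D$, Chebyshev's inequality shows that (3) fails at this $j$ with probability at most $C/K^2$. Hence $\bar L=L_0+O_p(\omega_D)$.

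It remains to bound $\omega_D$. In case (i), $\kappa$ is positive and bounded away from zero with probability tending to one, so $\Gamma$ is bounded uniformly in $T$. Comparing the chosen cutoff with $T=D$ gives $\rho=O_p(D^{-1/2})$. Thus $\omega_D=O_p(D^{-1/2}+r_D^2)$.

In case (ii), $\omega_D=O_p\{\min_T(\Gamma^2D^{-1/2}+\rho)\}$. As $\kappa\ge-1$, the choice $T^2=(\log D)/8$ makes this polynomially small. On the boundary $\kappa=O_p(D^{-1/2})$, and $T=\log D$ gives $\Gamma=O_p(\log^6D)$ and $\rho=O_p(D^{-1})$. ∎

## S.4 Proofs of the lower bounds in Section 5

We perturb only the law of the residual $Y-m$, keeping it independent of $(U,Z)$. After subtracting $m$ and rescaling, we may therefore take $m=0$ and $\sigma=1$ and omit the covariates.

Let $J_0$ be the law of $(\mu,Y_1,\dots,Y_n)$ under Assumption 2. Under $J_0$, the variable $W=\mu-\gamma\bar Y$ is independent of $Y=(Y_1,\dots,Y_n)$. It is centred normal with variance $\varsigma^2=\tau^2/(1+n\tau^2)$ and density $f$. Put $c_0=L_0/2$ and $\lambda=1/f(c_0)$.

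**Lemma S.3 (First variation).** Let $\Pi^\varepsilon$ be hierarchical laws under which $(\mu,Y)$ has law $J_\varepsilon=J_0+\varepsilon\dot J+o(\varepsilon)$ in total variation as $\varepsilon\downarrow0$. If $\dot J$ has a Lebesgue density, then
$$\Psi_\lambda(\Pi^\varepsilon)\ge L_0+\varepsilon\lambda\dot J(|W|>c_0)-o(\varepsilon).$$

**Proof.** For a pure rule put $\ell_I=|I(Y)|+\lambda\mathbf 1\{\mu\notin I(Y)\}$, and let $I^0=\gamma\bar Y\pm c_0$. Then $J_0\ell_{I^0}=L_0+\lambda\alpha$ and
$$J_0\ell_I-J_0\ell_{I^0}=E\int_{I(Y)\triangle I^0(Y)}|1-\lambda f(x-\gamma\bar Y)|\,dx\ \ge0.\tag{S.7}$$
Choose $I^\varepsilon$ to minimise $J_\varepsilon\ell_I$ to within $\varepsilon^2$. Replacing intervals longer than $\lambda$ by points, we may assume $0\le\ell_{I^\varepsilon}\le2\lambda$.

The left side of (S.7) is then $O(\varepsilon)$ at $I^\varepsilon$. The integrand is positive almost everywhere, so $\ell_{I^\varepsilon}\to\ell_{I^0}$ in $J_0$-probability. Since $\dot J\ll J_0$ and $\dot J$ has total mass zero,
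$$\dot J\ell_{I^\varepsilon}\to\dot J\ell_{I^0}=\lambda\dot J(|W|>c_0).$$
The claim follows from $J_\varepsilon\ell_{I^\varepsilon}\ge J_0\ell_{I^0}+\varepsilon\dot J\ell_{I^\varepsilon}-o(\varepsilon)$. ∎

**Proof of Theorem 5.3.** In each construction below, the fourth moment of $\Pi^\varepsilon$ converges to that of the model and the eighth moment stays bounded. The term $\Pr(\Pi_D\notin\mathfrak M)$ in Lemma S.2 therefore tends to zero. By Lemmas S.2 and S.3, if $\varepsilon\to0$ as $D\to\infty$, the event
$$\bar L\ge L_0+\varepsilon\lambda\dot J(|W|>c_0)-o(\varepsilon)-2\lambda KD^{-1/2}\tag{S.8}$$
has probability at least $1-\delta-1/(2K^2)-o(1)$ under $\Pi^\varepsilon$. We construct perturbations that raise the noncoverage and are hard to detect.

*A perturbation invisible to three units.* Let $n\le3$. Fix a smooth probability density $w$ with support in $(-2,-1)$ and a number $H>2$. Choose $\pi_0>0$ so that $\pi_0\{w(\theta)+w(\theta-H)\}$ lies below the $N(0,\tau^2)$ density. Let $q_t$ be the density of the signed measure $(1-t)N(0,1)+tN(H,1)$, and let $Q_{\theta,t}$ be its translate by $\theta$.

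The model contains the component obtained by integrating $\delta_{Q_{\theta,t}}$ against $\pi_0w(\theta)\,d\theta$ and $(\delta_0+\delta_1)(dt)$. In that component, replace $\delta_0+\delta_1$ by
$$(1-p)(\delta_{-\varepsilon}+\delta_{1+\varepsilon})+2p\,\delta_{1/2},\qquad p=1-(1+2\varepsilon)^{-2}=4\varepsilon+O(\varepsilon^2).$$
The two measures have the same moments up to order three, so the record law is unchanged.

The densities $q_{-\varepsilon}$ and $q_{1+\varepsilon}$ must be repaired, because they take negative values. The first is negative only for $y>H^{-1}\log(1/\varepsilon)$, and the second is its reflection. Their negative parts thus have mass and first absolute moment at most $\exp\{-c\log^2(1/\varepsilon)\}$ for small $\varepsilon$ and some $c>0$. Replace each density by its normalised positive part, translated to restore the mean. The positive parts have uniformly bounded variation, so this changes each density by $O(\exp\{-c\log^2(1/\varepsilon)\})$ in $L_1$. Call the resulting hierarchical law $\Pi^\varepsilon$.

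*Its effect on coverage.* The density of $(\mu,Y)$ contributed by a value $t$ is
$$j_t(\mu,y)=w(\mu-tH)\prod_{i=1}^nq_t(y_i-\mu+tH),$$
which is differentiable in $t$ as an element of $L_1$. Lemma S.3 therefore applies with
$$\dot J=\pi_0(8j_{1/2}-4j_0-4j_1-j_0'+j_1').$$
Put
$$\varrho(t)=\int_{|W|>c_0}j_t=\int w(\theta)\,Q_{\theta,t}^{\otimes n}(|\theta+tH-\gamma\bar Y|>c_0)\,d\theta .$$
Let $G(\theta)$ be the derivative at $x=0$ of $\Pr\{|(1-\gamma)\theta+x-\gamma\bar e|>c_0\}$. It has the sign of $\theta$. Differentiating the $n$ mixture weights contributes at most $n$ in absolute value at $t=0$ and $t=1$. Hence
$$\varrho'(0)\le H\int wG+n,\qquad \varrho'(1)\ge H\int w(\theta)G(\theta+H)\,d\theta-n\ge-n .$$
Since $\int wG<0$ does not depend on $H$,
$$\dot J(|W|>c_0)\ge\pi_0\Big(H\Big|\int wG\Big|-8-2n\Big)>0$$
for $H$ large.

Take $\varepsilon=\exp(-C\sqrt{\log D})$ with $cC^2>1$, and $K=\log D$. The laws of all $D$ records under $\Pi^\varepsilon$ and under the model are then at total variation distance $o(1)$. Thus (S.8) proves (i), after enlarging $C$.

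*An oscillating perturbation.* For $x>0$, put $\xi=x/(1+\tau^2)$ and $\omega=-\tau^2\xi$, so that $\xi-\omega=x$. Define the bounded function
$$k_x(\theta,y)=\operatorname{Re}\Big[e^{i\xi\theta}\Big\{e^{i\omega y}-e^{-\omega^2/2}-i\omega e^{(1-\omega^2)/2}\sin y\Big\}\Big].$$
For each $\theta$, it is orthogonal to $1$ and to $y$ under $N(0,1)$. Under $\Pi^\varepsilon$, draw $\mu\sim N(0,\tau^2)$ and let the errors $e_j=Y_j-\mu$ have density $1+\varepsilon k_x(\mu,\cdot)$ with respect to $N(0,1)$. For small $\varepsilon$ this is a probability law with mean zero.

We have $dJ_\varepsilon/dJ_0=\prod_j\{1+\varepsilon k_x(\mu,e_j)\}$. So Lemma S.3 applies, with
$$d_x:=\dot J(|W|>c_0)=nE[\mathbf 1\{|W|>c_0\}k_x(\mu,e_1)].$$
The likelihood ratio of one record is $1+\varepsilon\sum_jE\{k_x(\mu,e_j)\mid Y\}+O(\varepsilon^2)$, uniformly in $Y$.

For any real $\omega'$, the variable $\xi\mu+\omega'e_1$ is the sum of $(\xi-\omega')W$ and a linear function of $Y$. By independence, the latter has variance $\Sigma(\omega')=\xi^2\tau^2+\omega'^2-(\xi-\omega')^2\varsigma^2$. Therefore
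$$\begin{aligned}\big|E\{e^{i(\xi\mu+\omega'e_1)}\mid Y\}\big|&=e^{-(\xi-\omega')^2\varsigma^2/2},\\ E[\mathbf 1\{|W|>c_0\}e^{i(\xi\mu+\omega'e_1)}]&=e^{-\Sigma(\omega')/2}\,E[\mathbf 1\{|W|>c_0\}\cos(\xi-\omega')W].\end{aligned}\tag{S.9}$$

*Its effect on coverage.* The leading term of $k_x$ has $\omega'=\omega$ and $\Sigma(\omega)=Ax^2$, where
$$A=\varsigma^2\,\frac{(n-1)\tau^2}{1+\tau^2}.$$
Integration by parts gives $E[\mathbf 1\{|W|>c_0\}\cos xW]=-2f(c_0)x^{-1}\sin c_0x+O(x^{-2})$.

The other terms of $k_x$ have $\omega'\in\{0,\pm1\}$ and coefficients $O(xe^{-\omega^2/2})$. By (S.9), they contribute at most $\exp\{-Ax^2/2-(x^2-\xi^2)\varsigma^2/2+O(x)\}$ to $d_x$. This is negligible because $\xi/x$ is a constant below one. As $x\to\infty$ along $\sin c_0x=-1$, we thus have
$$d_x\sim2nf(c_0)\,x^{-1}e^{-Ax^2/2}.$$

*Its detectability.* By (S.9), $|\sum_jE\{k_x(\mu,e_j)\mid Y\}|\le s_x$ for a positive constant
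$$s_x=\exp\{-\min(\varsigma^2,A')x^2/2+O(x)\},\qquad A'=\frac{\tau^4+\varsigma^2}{(1+\tau^2)^2}.$$
Direct calculation gives
$$\varsigma^2-A=\varsigma^2\,\frac{1-(n-2)\tau^2}{1+\tau^2},\qquad A'-A=\varsigma^2\,\frac{1-(n-2)\tau^2+\tau^4}{(1+\tau^2)^2}.$$
Both are positive when $(n-2)\tau^2<1$. In that case $d_x/s_x\to\infty$ along the chosen sequence.

*Conclusion.* Fix $x$ with $d_x>0$ and take $\varepsilon=t/(s_x\sqrt D)$. The $\chi^2$ divergence of the law of all records from their law under the model is at most $e^{t^2}-1+o(1)$. The event (S.8) reads
$$\sqrt D(\bar L-L_0)\ge\lambda(t\,d_x/s_x-2K)-o(1).$$

For (ii), first choose $t$ small and $K$ large, so that the total variation distance and $1/(2K^2)$ are as small as desired. Then choose $x$ so that the right-hand side exceeds $C$.

For (iii), fix $K$ with $p_0:=1-\delta-1/(2K^2)>0$, and choose $t$ so that the right-hand side exceeds $1$. By the Cauchy–Schwarz inequality, the event has probability at least $p_0^2e^{-t^2}-o(1)$ under the model. ∎
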